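# Ray–Singer Determinants for Singular Metrics

Claude

*Autonomous unpublished manuscript*

## The exact range of the Deligne–Riemann–Roch isometry, with an application to ω-admissible theory

**Abstract.** Give a compact Riemann surface and a holomorphic vector bundle $E$ over it measurable metrics, subject only to a mild integrability condition. We prove that the Ray–Singer determinants of $E$ and of the trivial line bundle both exist if and only if the two metrics have finite Dirichlet energy. In that case the Quillen metric satisfies the Deligne–Riemann–Roch isometry, with the same constant as for smooth metrics. The rank is arbitrary, and the metrics need not be bounded, continuous or admissible. As an application, the determinant metric which Weng attached to a quasi-hyperbolic volume form by intersection theory is shown to be a Quillen metric.

**Contents**

§1. Introduction
§2. Metrics of finite energy and their intersection theory
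§3. Trace estimates for singular Dirac operators
§4. Variation of the zeta function
§5. Deligne–Riemann–Roch isometry for metrics of finite energy
§6. Necessity of finite energy
Appendix to §6. A regularity lemma
§7. Application to $\omega$-admissible theory

## §1. Introduction

For smooth metrics on a compact Riemann surface $M$ and on a bundle $E$, the Ray–Singer determinant [RS] defines the Quillen metric [Qu] on the determinant of cohomology $\lambda(E)$. Deligne [De] expressed this metric through intersection pairings. Weng [We, Theorem 5.1.1] extended Deligne's isometry to line bundles which are admissible for a volume form $\omega$ of hyperbolic growth at finitely many points. His metric on $\lambda(L)$ is constructed so that the isometry holds, and he identifies it with a Quillen metric when $\omega$ is smooth.

Later work goes in two directions. The first concerns complete cusps and cone points. Following Takhtajan and Zograf [TZ], isometries and anomaly formulas were proved by Freixas [Fr], Freixas and von Pippich [FP], Finski [Fi] and Kalvin [Ka]. There the singularities have a prescribed shape, and each adds a term to Deligne's formula.

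The second direction concerns metrics for which Deligne's formula makes sense unchanged. Bost [Bo] developed the intersection theory of line bundles with $W^{1,2}$ metrics. Hajli [Ha1] and Berman and Freixas [BF] extended the Quillen metric by approximation or by the anomaly formula. Less is known about the determinant of the singular Laplacian itself. Hajli treats the trivial bundle for continuous conformal metrics which are integrable in Zhang's sense [Ha2], and the canonical metrics on line bundles over $\mathbb P^1$ [Ha3]. Park, Pfeffer and Sheffield [PPS] prove Polyakov's formula for Lipschitz conformal factors, and ask about $W^{1,2}$.

In this paper we determine the exact range of the second direction, in every rank. *For measurable metrics $g$ on $M$ and $h$ on $E$ satisfying the integrability condition of (2.1), the Ray–Singer determinants of $\mathcal O_M$ and $E$ both exist if and only if $g$ and $h$ have finite energy. Deligne's isometry then holds with no correction term.* (See Definition 2.1.1, Theorem 5.1.1 and Theorem 6.1.1.) The condition on $\mathcal O_M$ cannot be omitted (Remark 6.4.1). In particular Weng's metric is a Quillen metric, and we find all non-atomic measures $\omega$ for which admissible theory has such a spectral meaning (§7).

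The first difficulty is that a metric of finite energy has no local heat expansion. We replace it by a Schatten norm estimate, proved with a covering by discs of equal area in the manner of Birman–Solomyak and Rozenblum. This estimate controls a truncated form of Quillen's curvature computation. It also controls an interpolation between conformal factors, suggested by the Araki–Lieb–Thirring inequality. (See §3 and §4.)

The second difficulty is that the converse starts with no derivatives of the metrics. We prove a spectral counterpart of the convexity of Donaldson's functional, valid for measurable metrics, and then use Donaldson's heat flow to obtain regularity. (See §6.)

For singular metrics, $\zeta'(0)$ is a derivative from the right; we do not claim that $\zeta$ continues across $\operatorname{Re}s=0$. Complete cusp metrics fail our integrability condition and are not treated here.

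## §2. Metrics of finite energy and their intersection theory

**(2.1)** Let $M$ have genus $q$, and let $E$ be a holomorphic bundle of rank $r$. Put $n_i=\dim H^i(M,E)$. Fix a smooth conformal metric $g_0$ on $M$ and a smooth Hermitian metric $h_0$ on $E$. We consider measurable metrics $g=e^{2\sigma}g_0$ and $h$, and view $h$ as a positive endomorphism by means of $h_0$. The area forms are $dv_g$ and $dv_0$. The space $L^p$ is formed with $dv_0$, and $L^p(g)$ with $dv_g$.

Call $(g,h)$ *tame* if $e^{\pm2\sigma}$, $h^{\pm1}$ and $(e^{2\sigma}h)^{\pm1}$ lie in $L^p$ for some $p>1$.

For a tame pair, let $\mathcal H^0$ and $\mathcal H^1$ be the spaces of square integrable sections and $(0,1)$-forms with values in $E$. As usual in Arakelov theory, the measure is $dv_g/2\pi$, and $|dz|^2=2$ for $dx^2+dy^2$. Both spaces contain the smooth elements densely and embed continuously in $L^1$. Hence the distributional operator $\bar\partial:\mathcal H^0\to\mathcal H^1$, on its maximal domain, is closed and densely defined.

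By Weyl's lemma its kernel is $H^0(M,E)$, and the bounded functionals vanishing on its range are the Serre pairings with $H^0(M,K_M\otimes E^*)$. This gives an $L^2$-norm on $\lambda(E)=\det H^0\otimes(\det H^1)^{-1}$. Put $\Delta=\bar\partial^*\bar\partial$.

**Definition 2.1.1.** *The Ray–Singer determinant of $(g,h)$ exists* if the following hold.

(i) $\Delta$ has discrete spectrum, and $\zeta(s)=\sum\lambda_j^{-s}$, summed over the positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$, converges for $\operatorname{Re}s>1$.

(ii) $\zeta(s)-\dfrac{r\operatorname{Vol}(g)}{2\pi(s-1)}$ extends holomorphically to $\operatorname{Re}s>0$.

(iii) For some real number $\zeta'(0)$,
$$\zeta(s)=\tfrac12\deg E+\tfrac r3(1-q)-n_0+s\,\zeta'(0)+o(s)\qquad(s\downarrow0).$$

The *Quillen norm* is then $\|\cdot\|_Q^2=e^{\zeta'(0)}\|\cdot\|_{L^2}^2$.

The residue in (ii) and the constant in (iii) are those of the smooth case. The constant is also forced if Deligne's isometry is to survive rescaling $g$. Cone points change it in general.

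**(2.2)** We use Trudinger's inequality in the following form: on $M$ or on a disc, and for each $c$, the integral $\int e^{c|u|}$ is bounded on bounded subsets of $W^{1,2}$.

**Definition 2.2.1.** The metric $g$ has *finite energy* if $\sigma\in W^{1,2}$. The metric $h$ has *finite energy* if its matrix $H$ in local smooth frames satisfies $H^{\pm1}\in W^{1,1}_{\rm loc}$ and
$$|dH|_H:=|H^{-1/2}\,dH\,H^{-1/2}|\in L^2_{\rm loc}.$$

In that case $\log\operatorname{tr}(H+H^{-1})\in W^{1,2}_{\rm loc}$. So $h^{\pm1}$ lies in every $L^p$, $p<\infty$, and pairs of finite energy are tame. A change of frame alters $|dH|_H$ by $O(|H|^{1/2}|H^{-1}|^{1/2})$, so the choice of frames does not matter. For $r=1$ the condition is $\log H\in W^{1,2}_{\rm loc}$.

Fix a holomorphic flag $0=E_0\subset\dots\subset E_r=E$ with line bundle quotients $L_i$. The metric $h$ induces metrics $e^{\varphi_i}h_{0,i}$ on the $L_i$. In the $h$-orthogonal splitting, $\bar\partial_E=\oplus\bar\partial_{L_i}+\alpha$, where the second fundamental form $\alpha$ is strictly upper triangular.

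In a holomorphic frame adapted to the flag, write $H=b^*b$ with $b$ upper triangular with positive diagonal. Then $\varphi_i-2\log b_{ii}$ is smooth. In unitary frames, $\alpha$ is the strictly upper triangular part of $-\bar\partial b\,b^{-1}$. Since $\theta=db\,b^{-1}$ is triangular with real diagonal and $\theta+\theta^*=b^{*-1}dH\,b^{-1}$, we have
$$|\theta|\le|dH|_H\le2|\theta|.\tag{2.2.1}$$
Thus finite energy gives $\varphi_i\in W^{1,2}$ and $\alpha\in L^2$.

Say that $(g_n,h_n)\to(g,h)$ *in energy* if $\sigma_n\to\sigma$ in $W^{1,2}$, $h_n^{\pm1}\to h^{\pm1}$ in every $L^p$ with $p<\infty$, and $\theta_n\to\theta$ in $L^2_{\rm loc}$.

**Lemma 2.2.2.** *Every pair of finite energy is a limit in energy of smooth pairs.*

*Proof.* Put $h_\epsilon=(h+\epsilon)(1+\epsilon h)^{-1}$ for $0<\epsilon<1$. Then $|h_\epsilon^{\pm1}|\le1+|h^{\pm1}|$. In an $h_0$-unitary frame,
$$h_\epsilon^{-1/2}dh_\epsilon\,h_\epsilon^{-1/2}=m(h)\,h^{-1/2}dh\,h^{-1/2}\,m(h),\qquad m(x)^2=\frac{(1-\epsilon^2)x}{(x+\epsilon)(1+\epsilon x)}\le1.$$
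By (2.2.1) and dominated convergence, $h_\epsilon\to h$ in energy. Each $h_\epsilon$ lies in $W^{1,2}$ and is bounded above and below. It remains to mollify $h_\epsilon$ and $\sigma$. ∎

**Lemma 2.2.3.** *For a pair of finite energy, $\Delta$ has discrete spectrum. Each $\lambda_j$, and the $L^2$-norm on $\lambda(E)$, is continuous for convergence in energy.*

*Proof.* The Green operator $G$ of $\bar\partial$ for $(g_0,h_0)$ is compact from $L^{3/2}$ to $L^3$. Identify $\mathcal H^0$ and $\mathcal H^1$ with fixed $L^2$-spaces through $e^\sigma h^{1/2}$ and $h^{1/2}$. The Green operator for $(g,h)$ becomes
$$(1-P_0)\,e^\sigma h^{1/2}\,G\,h^{-1/2}\,(1-P_1).$$
Here $P_0$ and $P_1$ project onto $e^\sigma h^{1/2}\ker\bar\partial$ and $h^{-1/2}\ker\bar\partial^*_{g_0,h_0}$. This operator is compact, and norm continuous in $(e^\sigma h^{1/2},h^{-1/2})\in L^6\times L^6$. Its nonzero singular values are the $\lambda_j^{-1/2}$. The Gram matrices of $H^0(E)$ and $H^0(K_M\otimes E^*)$ are also continuous. ∎

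**(2.3)** Put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. If smooth metrics on $L$ and $L'$ are multiplied by $e^\varphi$ and $e^{\varphi'}$, then $\log\|\cdot\|^2$ on the Deligne pairing $\langle L,L'\rangle$ increases by
$$\int_M\big(\varphi\,c_1(\bar L')+\varphi'c_1(\bar L)+d\varphi\wedge d^c\varphi'\big).\tag{2.3.1}$$
As in [Bo], this defines the norm for $\varphi,\varphi'\in W^{1,2}$.

Deligne's line $IC_2(E)$ is $\bigotimes_{i<j}\langle L_i,L_j\rangle$. Its squared norm is the tensor product one multiplied by $e^{-\|\alpha\|^2}$, where $\|\alpha\|^2=\frac i{2\pi}\int\operatorname{tr}\alpha^*\wedge\alpha$. All these norms are defined for metrics of finite energy and are continuous for convergence in energy.

For *smooth* metrics we use two known facts ([De], [BGS], [So]). First, Deligne's isomorphism is an isometry
$$(\lambda(E),\|\cdot\|_Q)^{\otimes12}\simeq\langle\overline{K_M},\overline{K_M}\rangle^{\otimes r}\otimes\langle\det\bar E,\det\bar E\otimes\overline{K_M}^{-1}\rangle^{\otimes6}\otimes IC_2(\bar E)^{\otimes-12}\otimes\mathcal O(e^{ra(q)}),\tag{2.3.2}$$
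where $\overline{K_M}$ carries the metric dual to $g$ and $a(q)$ is the Deligne constant. Second, for fixed $g$ and $k=e^\sigma h$, with $R(k)$ the Chern curvature,
$$\delta\log\|\cdot\|_Q^2=\int_M\operatorname{tr}\big(k^{-1}\delta k\;\Theta(k)\big),\qquad\Theta(k)=\frac i{2\pi}R(k)-\frac12c_1(K_M,g_0).\tag{2.3.3}$$

## §3. Trace estimates for singular Dirac operators

**(3.1)** Let $F$ be a holomorphic bundle with a smooth Hermitian metric. Consider the $L^2$-space of $F\oplus(\Lambda^{0,1}\otimes F)$ formed with $g_0$. On it let $D_0=\bar\partial+\bar\partial^*$, and let $\gamma$ be $1$ on sections and $-1$ on forms. For $\sigma\in W^{1,2}$ and a smooth $\operatorname{End}F$-valued $(0,1)$-form $A$, put
$$D=D(\sigma,A)=e^{-\sigma/2}(D_0+A+A^*)e^{-\sigma/2},$$
with its maximal domain.

If $f$ is in the domain, elliptic regularity gives $e^{-\sigma/2}f\in W^{1,m}$ for all $m<2$. So we may integrate by parts, and $D$ is symmetric. Being the adjoint of its restriction to $e^{\sigma/2}C^\infty$, it is self-adjoint. Put $Q_t=(1+tD^2)^{-1/2}$, and write $S_p$ for the Schatten classes. Discs are taken with respect to $g_0$.

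**Proposition 3.1.1.** *There is $\delta=\delta(g_0,F)>0$ with the following property. Suppose that $\|\sigma\|_{W^{1,2}}\le R$, that $u$ is real with $\|u\|_{W^{1,2}}\le2R$, and that $\|A\|_{L^2(B)}\le\delta$ for all discs $B$ of radius $\rho$. Then for $p\in\{3,4\}$, $0<t\le1$, $0\le c\le2$ and measurable $V\ge0$,*
$$\|e^{cu}VQ_t\|_{S_p}^p\le C\,t^{-1-c/4}\int_MV^p\,dv_g,\qquad C=C(g_0,F,R,\rho).\tag{3.1.1}$$

*Proof.* We may take $\rho$ small. Since $Q_t$ decreases with $t$, we may also assume that all discs of radius $\rho$ have $g$-area greater than $t$. Define $\ell(x)<\rho$ by requiring $B(x,\ell(x))$ to have $g$-area $t$. The function $\ell$ is 1-Lipschitz. Choose a maximal disjoint family of discs $B(x_i,\ell_i/20)$, where $\ell_i=\ell(x_i)$. Then the discs $B_i=B(x_i,\ell_i/4)$ cover $M$, and the discs $2B_i$ have bounded overlap.

Let $\sigma_i$ and $u_i$ be the means of $\sigma$ and $u$ over $4B_i$, and rescale $4B_i$ to the unit disc. The Dirichlet integral is scale invariant, so $e^{|\sigma-\sigma_i|}$ and $e^{|u-u_i|}$ are uniformly bounded in each $L^m$, $m<\infty$, of the unit disc. In particular $\ell_ie^{\sigma_i}\asymp\sqrt t$. By the inequalities of Jensen and Trudinger, $e^{|\sigma_i|}+e^{|u_i|}\le C_\epsilon\ell_i^{-\epsilon}$ for each $\epsilon>0$. Hence $\ell_i\ge t/C$, and
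$$e^{4|u_i|}\le Ct^{-1/4}.\tag{3.1.2}$$

For $f\in\operatorname{Dom}D$, regard $v_i=\ell_ie^{-(\sigma-\sigma_i)/2}f$ as a function on the unit disc. The rescaled operator $\ell_i(D_0+A+A^*)$ sends it to $\ell_i^2e^{\sigma_i}e^{(\sigma-\sigma_i)/2}Df$. By Hölder's inequality, both functions have $L^{5/3}$-norm on the disc of radius $1/2$ at most a constant times
$$m_i:=\|f\|_{L^2(2B_i)}+\sqrt t\,\|Df\|_{L^2(2B_i)}.$$

Let $\chi$ be a cut-off supported in that disc and equal to 1 on the disc of radius $1/4$. Apply the elliptic estimate for the rescaled $D_0$ to $\chi v_i$. The term containing $A$ is at most $C\delta\|\chi v_i\|_{L^{10}}\le C\delta\|\chi v_i\|_{W^{1,5/3}}$, with $C$ depending only on $g_0$ and $F$. It is absorbed for small $\delta$. Since $W^{1,5/3}(\mathbb R^2)\subset W^{4/5,2}(\mathbb R^2)$, we obtain
$$\sum_i\|\chi v_i\|^2_{W^{4/5,2}}\le C\sum_im_i^2\le C\|Q_t^{-1}f\|^2.$$

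Let $V_i$ be the rescaling of $1_{B_i}e^{cu}e^{(\sigma-\sigma_i)/2}V$. Then $\|e^{cu}Vf\|^2\le C\sum\|V_i\chi v_i\|_{L^2}^2$. So the singular values of $e^{cu}VQ_t$ are at most a constant times those of $\bigoplus_iV_i(1-\nabla^2)^{-2/5}$.

The Kato–Seiler–Simon inequality [Si, Theorem 4.1] states that $\|a(x)b(-i\nabla)\|_{S_m}\le C\|a\|_{L^m}\|b\|_{L^m}$ for $m\ge2$. Taking $m=8/3<p$ and using Hölder's inequality,
$$\|V_i(1-\nabla^2)^{-2/5}\|_{S_p}^p\le C\|V_i\|_{L^{8/3}}^p\le Ce^{pcu_i}\,t^{-1}\int_{B_i}V^pdv_g.$$
Sum over $i$ and use (3.1.2). ∎

Two consequences will be used repeatedly. Taking $V=1$ shows that $D^2$ has at most $C/t$ eigenvalues below $1/t$. Taking $p=4$ and $V^2=e^{-\sigma}|W|$, for an endomorphism field $W$, gives
$$\sqrt t\,\|Q_t\,e^{2cu}e^{-\sigma}W\,Q_t\|_{S_2}\le Ct^{-c/8}\|W\|_{L^2}.\tag{3.1.3}$$

**(3.2)** The next estimate replaces the local index theorem.

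**Proposition 3.2.1.** *Let $D=D(\sigma,0)$ with $\|\sigma\|_{W^{1,2}}\le R$. For $0<t\le1$ and every section $\phi\in L^3(g)$ of $\operatorname{End}F$,*
$$|\operatorname{Tr}(\gamma\phi\,e^{-tD^2})|\le C(g_0,F,R)\,\|\phi\|_{L^3(g)}.$$

*Proof.* Write $F=K_M^{1/2}\otimes F'$. By [NR], every unitary connection over a compact manifold is induced by an isometric embedding in a trivial bundle. So write $\mathbb C^N=F'\oplus F''$, where the trivial connection induces the Chern connection of $F'$. Give $F''$ its induced connection and the resulting holomorphic structure.

Let $\tilde D$ and $D'$ be the operators $D(\sigma,0)$ for $K_M^{1/2}\otimes\mathbb C^N$ and for $F\oplus(K_M^{1/2}\otimes F'')$. They have the same domain, and $\tilde D=D'+W$, where $e^\sigma W$ is smooth and exchanges the two summands. Thus $\|W\|_{L^3(g)}\le C$. Extend $\phi$ by zero on $F''$.

For the bundle $K_M^{1/2}$, the Serre duality operator is pointwise antiunitary, anticommutes with $\gamma$, and commutes with the Dirac operator up to sign. Hence $\operatorname{Tr}(\gamma\phi e^{-t\tilde D^2})=0$.

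For the resolvents at $z$ we have $\tilde R=R'-R'WR'+R'W\tilde RWR'$. The middle term has zero diagonal blocks. On the lines $|\operatorname{Im}z|=t^{-1/2}$, Proposition 3.1.1 gives
$$\|\phi R'\|_{S_3}\|W\tilde R\|_{S_3}\|WR'\|_{S_3}\le C\sqrt t\,(1+\sqrt t|z|)^3\|\phi\|_{L^3(g)}.$$
Integrating against $e^{-tz^2}dz$ along these lines proves the claim. ∎

## §4. Variation of the zeta function

**(4.1)** In this section all data are smooth, and $F=\bigoplus L_i$ carries the metrics $h_{0,i}$. Let $\mathcal A$ be the complex vector space of forms $A=\bar\partial\psi+\alpha$, where $\psi$ is complex diagonal of mean zero and $\alpha$ is strictly upper triangular. Put
$$\|A\|_\rho=\sup_B\big(\|d\psi\|_{L^2(B)}+\|\alpha\|_{L^2(B)}\big),$$
where $B$ runs over discs of radius $\rho$. All conformal factors satisfy $\|\sigma\|_{W^{1,2}}\le R$. Constants depend on $R$ and $\rho$, and are independent of $t\in(0,1]$.

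For a smooth pair $(g,h)$, the operator $\bar\partial+\bar\partial^*$ is unitarily equivalent to $D(\sigma,A)$ with $A\in\mathcal A$. Here $\alpha$ is the second fundamental form written in unitary frames, and $\psi_i=-\frac12(\sigma+\varphi_i)$ up to a constant.

Let $x_j$ be the eigenvalues of $D$, and take matrix entries in an eigenbasis. Write $f[x,y]=(f(x)-f(y))/(x-y)$. We use the standard perturbation formula $(\delta f(D))_{ij}=f[x_i,x_j](\delta D)_{ij}$. Put
$$T_t(\sigma,A)=\operatorname{Tr}\Phi(D),\qquad\Phi(x)=\int_t^1e^{-yx^2}\frac{dy}y,$$
so that $x\Phi'(x)=2(e^{-x^2}-e^{-tx^2})$.

**Lemma 4.1.1.** *If $A(z)\in\mathcal A$ is a polynomial in $z$, then wherever $\|A(z)\|_\rho\le\delta$,*
$$|\partial_z\partial_{\bar z}T_t(\sigma,A(z))|\le C\|A'(z)\|_{L^2}^2.$$

*Proof.* With $W=e^{-\sigma}A'(z)$, the derivative is $\sum|W_{ij}|^2\Phi'[x_i,x_j]$. Since $\gamma W=-W$ and $\gamma D=-D\gamma$, the sum is unchanged when $x_i$ is replaced by $-x_i$. Averaging the two expressions gives
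$$\sum_{i,j}|W_{ij}|^2\,\frac{x_i\Phi'(x_i)-x_j\Phi'(x_j)}{x_i^2-x_j^2}.$$
For $a,b\ge0$ we have $|e^{-a}-e^{-b}|\le C|a-b|(1+a)^{-1}(1+b)^{-1}$. So the sum is bounded by $C(t\|Q_tWQ_t\|_{S_2}^2+\|Q_1WQ_1\|_{S_2}^2)$. Apply (3.1.3). ∎

**Proposition 4.1.2.** *If $\|A\|_\rho,\|A'\|_\rho\le\delta/2$, then $|T_t(\sigma,A)-T_t(\sigma,A')|\le C\|A-A'\|_\rho$.*

*Proof.* Write $T(A)=T_t(\sigma,A)$. We first show that
$$|T(A)-T(0)|\le C\qquad\text{if }\|A\|_\rho\le\delta.\tag{4.1.1}$$
Put $A(z)=\bar\partial\psi+(z^{j-i}\alpha_{ij})$ for $|z|\le1$. Conjugation by constant diagonal unitary matrices shows that $T(A(z))$ is radial. Its Laplacian is bounded by Lemma 4.1.1. Hence $|T(A)-T(\bar\partial\psi)|\le C$.

Conjugating by $e^{i\operatorname{Im}\psi}$, we may assume that $\psi$ is real. For the same reason $T(z\bar\partial\psi)$ depends only on $\operatorname{Re}z$, so Lemma 4.1.1 bounds its second derivative on $[0,1]$. For real $z$ we have $D(\sigma,z\bar\partial\psi)=e^{z\gamma\psi}De^{z\gamma\psi}$, with $D=D(\sigma,0)$. The first derivative at $0$ is therefore
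$$4\operatorname{Tr}\gamma\psi\,(e^{-D^2}-e^{-tD^2}).$$
This is bounded by Proposition 3.2.1, which proves (4.1.1).

Let $\epsilon=\|A-A'\|_\rho$. By (4.1.1) we may assume $0<\epsilon\le\delta/4$. The function
$$z\mapsto T\big(A+\tfrac{z\delta}{2\epsilon}(A'-A)\big)-T(0)$$
and its Laplacian are bounded on the unit disc. So its gradient is bounded for $|z|\le1/2$. Compare its values at $0$ and $2\epsilon/\delta$. ∎

**(4.2)** For a function $w$, put
$$Z(\sigma,A;s,w)=\frac1{\Gamma(s)}\int_0^1t^{s-1}\operatorname{Tr}(w\,e^{-tD^2})\,dt,$$
continued meromorphically from $\operatorname{Re}s>1$.

**Proposition 4.2.1.** *If $\|A\|_\rho,\|A'\|_\rho\le\delta/2$, then for $0<\operatorname{Re}s<2$,*
$$\big|Z(\sigma,A;s,1)-Z(\sigma',A';s,e^{2s(\sigma-\sigma')})\big|\le\frac{C|s|}{|\Gamma(s)|\operatorname{Re}s}\big(\|\sigma-\sigma'\|_{W^{1,2}}+\|A-A'\|_\rho\big).$$

*Proof.* We have $Z(\sigma,A;s,1)=\frac s{\Gamma(s)}\int_0^1t^{s-1}T_t\,dt$. So Proposition 4.1.2 reduces us to $A=A'$. Put $u=\sigma-\sigma'$, and for $0\le\tau\le1$ put
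$$\sigma_\tau=\sigma'+\tau u,\qquad D=D(\sigma_\tau,A),\qquad w=e^{2s(1-\tau)u}.$$
Then $\partial_\tau D=-\frac12(uD+Du)$.

For $f(x)=e^{-tx^2}$, define $\kappa_t$ by
$$(x+y)f[x,y]-xf'(x)-yf'(y)=(x-y)^2\kappa_t(x,y).$$
We claim that
$$|\kappa_t(x,y)|\le Ct\,(1+tx^2)^{-1}(1+ty^2)^{-1}.\tag{4.2.1}$$
By scaling take $t=1$, and by symmetry take $|y|\le|x|$. The left side of the defining equation is smooth, symmetric and zero on the diagonal, so it vanishes there to second order. For $|x-y|\le1$, Taylor's formula gives $\kappa_1=O(e^{-x^2/2})$. For $|x-y|\ge1$ that left side is $O(e^{-y^2/2})$, and $1+|x|\le2(1+|y|)|x-y|$. This proves (4.2.1).

Since $xf'(x)=2t\partial_tf(x)$, the perturbation formula gives
$$\partial_\tau\operatorname{Tr}(we^{-tD^2})=-2(s+t\partial_t)\operatorname{Tr}(wu\,e^{-tD^2})+B_t,$$
$$B_t=\frac12\sum_{i,j}[D,w]_{ji}[D,u]_{ij}\,\kappa_t(x_i,x_j).$$
Here $[D,u]=e^{-\sigma_\tau}[D_0,u]$ and $[D,w]=2s(1-\tau)w[D,u]$. By (4.2.1), Cauchy–Schwarz and (3.1.3),
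$$|B_t|\le C|s|\,t^{-\operatorname{Re}s/8}\|du\|_{L^2}^2.$$
For $\operatorname{Re}s>1$, integration by parts in $t$ now yields
$$\Gamma(s)\,\partial_\tau Z(\sigma_\tau,A;s,w)=-2\operatorname{Tr}(wu\,e^{-D^2})+\int_0^1t^{s-1}B_t\,dt.$$
The right side is holomorphic for $0<\operatorname{Re}s<2$. Its first term is $O(\|u\|_{W^{1,2}})$ by Proposition 3.1.1. Its second is $O(|s|\,\|du\|_{L^2}^2/\operatorname{Re}s)$. Integrate over $\tau$. ∎

## §5. Deligne–Riemann–Roch isometry for metrics of finite energy

**(5.1)** We can now prove the first half of our result.

**Theorem 5.1.1.** (Deligne–Riemann–Roch Isometry for Finite Energy) *Let $g$ and $h$ have finite energy. Then the Ray–Singer determinant of $(g,h)$ exists, and (2.3.2) is an isometry.*

*Proof.* Choose smooth pairs $(g_n,h_n)\to(g,h)$ in energy, with data $(\sigma_n,A_n)$ as in (4.1). The index $\infty$ refers to $(g,h)$. Since $d\psi_n$ and $\alpha_n$ converge in $L^2$, we can fix $R$ and $\rho$ with $\|\sigma_n\|_{W^{1,2}}\le R$ and $\|A_n\|_\rho\le\delta/2$ for all $n$. Moreover
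$$\epsilon_n:=\sup_{m\ge n}\big(\|\sigma_m-\sigma_n\|_{W^{1,2}}+\|A_m-A_n\|_\rho\big)\to0.$$

By Lemma 2.2.3 and the eigenvalue count in (3.1), the eigenvalues converge and satisfy $\lambda_{j,m}\ge j/C$ uniformly. This gives (i) of Definition 2.1.1, and $\zeta_m\to\zeta_\infty$ on $\operatorname{Re}s>1$. For $m\le\infty$ put
$$Z_m(s)=2\zeta_m(s)+\frac{n_0+n_1}{\Gamma(s+1)}-\frac2{\Gamma(s)}\int_1^\infty t^{s-1}\sum_je^{-t\lambda_{j,m}}dt.$$
The functions $Z_m-2\zeta_m$ are entire and converge locally uniformly as $m\to\infty$. For finite $m$ we have $Z_m(s)=Z(\sigma_m,A_m;s,1)$, and $Z_m(0)=:z_*$ does not depend on $m$.

For finite $n$ and $n\le m\le\infty$, put
$$Y_{n,m}(s)=Z(\sigma_n,A_n;s,e^{2s(\sigma_m-\sigma_n)})=\int_Me^{2s(\sigma_m-\sigma_n)}z_n(s,x)\,dv_{g_n}.$$
By the smooth heat expansion, the density $z_n(s,\cdot)$ is meromorphic on $\operatorname{Re}s>-1$ with values in $C(M)$. Its only pole is simple, at $s=1$, with residue $r/\pi$. Hence $Y_{n,m}$ is meromorphic there, with residue $r\operatorname{Vol}(g_m)/\pi$ and with $Y_{n,m}(0)=z_*$. By Trudinger's inequality, $Y_{n,m}\to Y_{n,\infty}$ locally uniformly away from the pole.

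By Proposition 4.2.1, the functions $Z_m-Y_{n,m}$ are locally uniformly bounded on $0<\operatorname{Re}s<2$. They converge for $\operatorname{Re}s>1$, so by Vitali's theorem they converge on the whole strip. This gives (ii), and also
$$|Z_m(s)-Y_{n,m}(s)|\le Cs\,\epsilon_n\qquad(0<s<\tfrac12,\ n\le m\le\infty).$$
Therefore all limit points of $(Z_\infty(s)-z_*)/s$ as $s\downarrow0$ lie within $C\epsilon_n$ of $Y'_{n,\infty}(0)$. So do all limit points of $Z_m'(0)$ as $m\to\infty$. Letting $n\to\infty$, both limits exist and agree. This proves (iii), with $\zeta'_\infty(0)=\lim\zeta_m'(0)$.

Thus the Quillen norms converge. The norms on the right of (2.3.2) converge as well, and the isometry passes to the limit. ∎

## §6. Necessity of finite energy

**(6.1)** The converse reads as follows.

**Theorem 6.1.1.** *Let $(g,h)$ be tame. Suppose that the Ray–Singer determinant exists for $(g,h)$, and for $g$ with the trivial Hermitian bundle $\mathcal O_M$. Then $g$ and $h$ have finite energy.*

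In particular, when $g$ is smooth or of finite energy, the determinant of a tame pair $(g,h)$ exists exactly when $h$ has finite energy.

We treat $g$ in (6.2), and $h$ in (6.3) and (6.4). Both parts use Landau's theorem: the abscissa of convergence of the Laplace transform of a nonnegative function, if finite, is a singular point of the transform.

**(6.2)** Here $\lambda_j$ and $\zeta$ refer to $(g,\mathcal O_M)$. Let $g'=e^{2\sigma'}g_0$ be smooth, with area form $dv'$. Put $V=e^{2(\sigma-\sigma')}$, and fix $p\in(1,2)$ with $V^{\pm1}\in L^p$. Let $0=\lambda_0'<\lambda_1'\le\cdots$ be the eigenvalues for $g'$, with real eigenfunctions $e_j$ orthonormal for $dv'$. Put $V_{ij}=\int Ve_ie_j\,dv'$.

The form domain of $\Delta$ is $W^{1,2}$. So the numbers $1/\lambda_j$ are the eigenvalues of the form $\min_c\int V|f-c|^2dv'$ relative to the Dirichlet form. That is, they are the eigenvalues of the matrix
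$$U_{ij}=(\lambda_i'\lambda_j')^{-1/2}\big(V_{ij}-V_{i0}V_{0j}/V_{00}\big),\qquad i,j\ge1.$$
It is Hilbert–Schmidt, because $\zeta(2)<\infty$.

For $y>0$ we have
$$\log\det(\lambda_i'\delta_{ij}+yV_{ij})_{0\le i,j\le N}\ \ge\ \sum_{j=0}^N\int\log(\lambda_j'+yV)\,e_j^2\,dv'.\tag{6.2.1}$$
Indeed, combine $\log x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$ with the Golden–Thompson inequality $\operatorname{tr}e^{X+Y}\le\operatorname{tr}e^Xe^Y$. This bounds the left side below by $\sum_j(\log(\lambda_j'+yV_N))_{jj}$, where $V_N=(V_{ij})_{i,j\le N}$. Operator concavity of the logarithm then gives (6.2.1).

The left side of (6.2.1) equals $\log(yV_{00})+\sum_1^N\log\lambda_j'+\operatorname{tr}\log(1+yU_N)$, where $U_N$ is the truncation of $U$. Put $l(x)=\log(1+x)-x$. Cancelling the linear terms and letting $N\to\infty$ gives
$$G(y):=\sum_{j\ge1}l(y/\lambda_j)-\sum_{j\ge1}\int l(yV/\lambda_j')\,e_j^2\,dv'+a_0-a_1y\ \ge\ 0,$$
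where
$$a_0=\log V_{00}-\int e_0^2\log V\,dv',\qquad a_1=\sum_{j\ge1}\frac{V_{j0}^2}{\lambda_j'V_{00}}.$$
Here $a_1<\infty$ since $L^p\subset W^{-1,2}$, and both sums in $G$ are $O(y^p)$.

Let $\zeta_{g'}(s,x)$ be the continuation of $\sum_{j\ge1}\lambda_j'^{-s}e_j(x)^2$, and put $\zeta_V(s)=\int V^s\zeta_{g'}(s,x)\,dv'$. By (ii), $\zeta-\zeta_V$ is holomorphic for $0<\operatorname{Re}s<p$. We have $\int_0^\infty l(x)x^{-s-1}dx=\pi/(s\sin\pi s)$ for $1<\operatorname{Re}s<2$. So for $1<\operatorname{Re}s<p$,
$$\int_1^\infty G(y)y^{-s-1}dy=\frac{\pi(\zeta(s)-\zeta_V(s))}{s\sin\pi s}+\frac{a_0}s-\frac{a_1}{s-1}+J(s),\tag{6.2.2}$$
with $J$ holomorphic on $\operatorname{Re}s<p$.

The residue of (6.2.2) at $s=1$ is $\eta=(\zeta_V-\zeta)(1)-a_1$, and $\eta\ge0$ because $G\ge0$. We show that $\eta=0$. For smooth $g$, the identity $(\zeta_V-\zeta)(1)=a_1$ is Morpurgo's formula for the regularized trace of $\Delta^{-1}$ [Ok, Proposition 2.2]. So the finite part of $\zeta_V$ at $1$, minus $a_1$, is independent of $g'$ when $g$ is smooth. This quantity is continuous in $e^{2\sigma}\in L^p$. Hence $\eta$ is independent of $g'$ for our $g$ too.

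On the other hand, for $s>1$ convexity gives
$$\zeta(s)\ge\sum_jU_{jj}^s\ge\sum_j\lambda_j'^{-s}(1-s+s\lambda_j'U_{jj}).$$
Subtracting $\zeta_V(s)$ and letting $s\downarrow1$, we find
$$\eta\le\frac1{2\pi}\int(V\log V-V+1)\,dv'.$$
The right side is arbitrarily small if $\sigma'$ is a suitable smoothing of a truncation of $\sigma$. So $\eta=0$.

By Landau's theorem, the integral in (6.2.2) now converges, and is nonnegative, for all $s>0$. Multiply by $s$ and let $s\downarrow0$. By (iii), $\zeta'(0)-\zeta_V'(0)+a_0\ge0$. We have $\zeta_{g'}(0,x)=\mathsf K'/12\pi-1/\operatorname{Vol}(g')$, with $\mathsf K'$ the Gauss curvature. So, putting $P(g)=\zeta'(0)+\log\operatorname{Vol}(g)$,
$$P(g)\ge P(g')+\frac1{6\pi}\int(\sigma-\sigma')\mathsf K'dv'.$$
Polyakov's formula [OPS] reads $P(g')=P(g_0)+\frac1{12\pi}\int(|d\sigma'|^2+2\mathsf K_0\sigma')\,dv_0$. Also $\mathsf K'dv'=(\mathsf K_0-\nabla^2\sigma')\,dv_0$. Therefore
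$$\int\big(-2\sigma\nabla^2\sigma'-|d\sigma'|^2\big)dv_0\le C$$
for all smooth $\sigma'$. Taking for $\sigma'$ the partial sums of the eigenfunction expansion of $\sigma$ shows that $\sigma\in W^{1,2}$.

**(6.3)** From now on $g$ has finite energy. Put $k=e^\sigma h$. For a smooth metric $k'$ on $E$, put $h'=e^{-\sigma}k'$, and write $k=k'e^{2\phi}$ with $\phi$ self-adjoint for $k'$. Primes now refer to the pair $(g,h')$, which has finite energy. Its operator $\bar\partial+\bar\partial^*$ is unitarily equivalent to $D=D(\sigma,0)$ for $F=(E,k')$.

Tameness gives $e^{2|\phi|}e^\sigma\in L^1$, with $|\phi|$ the operator norm. In particular $\phi\in L^2\cap L^3(g)$. If $f$ is an eigenvector of $D$, then $v=e^{-\sigma/2}f$ solves $D_0v=xe^\sigma v$ and is therefore bounded. Hence $e^{|\phi|}f\in L^2$.

Fix $0\ne\xi\in\lambda(E)$, and put
$$\mathcal Q_t(h)=\log\|\xi\|^2_{L^2,h}+\sum_j\int_t^\infty e^{-y\lambda_j}\frac{dy}y.$$

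**Proposition 6.3.1.** (Spectral Convexity) *For all $t>0$,*
$$\mathcal Q_t(h)\ge\mathcal Q_t(h')+2\operatorname{Tr}(\gamma\phi\,e^{-tD^2}).$$

*Proof.* Fix $n\ge0$. Take $h'$-orthonormal eigensections $u_1,\dots,u_{n_0+n}$ and eigenforms $v_1,\dots,v_{n_1+n}$, with the harmonic ones first and $\bar\partial u_{n_0+j}=\sqrt{\lambda_j'}\,v_{n_1+j}$. Rescale $\xi$ to be the element defined by the harmonic ones. For $i\le n_1$, let $\iota_i$ be contraction with $\langle\cdot,v_i\rangle_{h'}$. This functional is a Serre pairing, so it is also bounded for $h$.

With $G_h$ the Green operator of $\bar\partial$ for $h$, define
$$\mathcal K_h=u_1\wedge\dots\wedge u_{n_0}\wedge(\Lambda^nG_h)\,\iota_{n_1}\cdots\iota_1:\ \Lambda^{n_1+n}\mathcal H^1_h\to\Lambda^{n_0+n}\mathcal H^0_h.$$
Its norm is $N=\|\xi\|_{L^2,h}\prod_{j\le n}\lambda_j^{-1/2}$. Define $\mathcal K_{h'}$ and $N'$ in the same way.

The two operators agree on wedge products of forms that are square integrable for both metrics. Indeed, after the contractions all factors are $\bar\partial$-exact. On such forms $G_h$ and $G_{h'}$ differ by holomorphic sections, and these are killed by $u_1\wedge\dots\wedge u_{n_0}$.

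The function
$$f(z)=\Big\langle\mathcal K_{h'}\bigwedge_ie^{-z\phi}v_i,\ \bigwedge_ie^{\bar z\phi}u_i\Big\rangle_{h'}$$
is bounded and continuous on $0\le\operatorname{Re}z\le1$, and holomorphic inside. On $\operatorname{Re}z=0$ we have $|f|\le N'=f(0)$. On $\operatorname{Re}z=1$,
$$f(z)=\Big\langle\mathcal K_h\bigwedge_ie^{-z\phi}v_i,\ \bigwedge_ie^{(\bar z-2)\phi}u_i\Big\rangle_h.$$
Both systems here are $h$-orthonormal, so $|f|\le N$. The three lines theorem gives $|f(x)|\le N'^{1-x}N^x$ on $[0,1]$. Differentiate at $x=0$. Since $\bigwedge v_i$ and $\bigwedge u_i$ are singular vectors of $\mathcal K_{h'}$ for the singular value $N'$, we get
$$\log N\ge\log N'+\sum_i\langle\phi u_i,u_i\rangle_{h'}-\sum_i\langle\phi v_i,v_i\rangle_{h'}.\tag{6.3.1}$$

Put $y_0=\log\|\xi\|_{L^2,h}^2$ and $y_j=-\log\lambda_j$. Let $\phi_0$ be the contribution of the harmonic vectors to the sums in (6.3.1), and $\phi_j$ that of the $j$-th pair. Then (6.3.1) says that all partial sums of $y_j-y_j'-2\phi_j$ are nonnegative. By Abel summation this remains true after inserting the decreasing weights $e^{-t\lambda_j'}$, where $\lambda_0'=0$. Finally, the $j$-th term of $\mathcal Q_t$ is a convex function of $y_j$, whose derivative at $y_j'$ is $e^{-t\lambda_j'}$. The proposition follows. ∎

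Let $\mathcal M(k')=\log\|\xi\|^2_Q$ for the pair $(g,e^{-\sigma}k')$, and define $\mathcal M(k)$ likewise. The right side of (2.3.3) does not involve $\sigma$. So by Theorem 5.1.1 and approximation of $\sigma$, the functional $\mathcal M$ on smooth metrics differs by a constant from the one for $\sigma=0$.

**Corollary 6.3.2.** *For every smooth $k'$,*
$$\mathcal M(k)\ge\mathcal M(k')+\int_M\operatorname{tr}\big(\log(k'^{-1}k)\,\Theta(k')\big).$$

*Proof.* Put $m_s(\phi)=2s\int_0^1t^{s-1}\operatorname{Tr}(\gamma\phi e^{-tD^2})\,dt$. By Proposition 3.2.1 this is holomorphic for $\operatorname{Re}s>0$, and $|m_s(\phi)|\le C\|\phi\|_{L^3(g)}$ for $s>0$. For $\operatorname{Re}s>1$,
$$s\int_0^1t^{s-1}\big(\mathcal Q_t(h)-\mathcal Q_t(h')\big)dt=y_0-y_0'+\Gamma(s)\big(\zeta_h(s)-\zeta_{h'}(s)\big)+s\cdot(\text{entire}).$$
The right side is holomorphic for $\operatorname{Re}s>0$, and tends to $\mathcal M(k)-\mathcal M(k')$ as $s\downarrow0$. By Proposition 6.3.1 and Landau's theorem,
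$$\mathcal M(k)-\mathcal M(k')\ge\limsup_{s\downarrow0}m_s(\phi).$$

For a smooth self-adjoint $\chi$, apply this inequality with $k'e^{\pm2\epsilon\chi}$ in place of $k$, and let $\epsilon\to0$. By (2.3.3), $m_s(\chi)\to2\int\operatorname{tr}(\chi\,\Theta(k'))$. The uniform bound on $m_s$ extends this limit to $\chi=\phi$. ∎

**(6.4)** For smooth $k'$, with $\varphi_i$ and $\alpha$ as in (2.2), put
$$\mathcal E(k')=\frac12\sum_i\int d\varphi_i\wedge d^c\varphi_i+\|\alpha\|^2,\qquad\varrho(k')=\frac12\int\operatorname{tr}\big(\log(k'^{-1}k)\big)^2dv_0.$$
The integrand of $\varrho$ is the squared distance in the symmetric space of Hermitian forms, and $|\varphi_i|$ is at most the distance from $k'$ to $h_0$. Hence (2.3.1) and (2.3.2) give
$$\mathcal M(k')\ge\mathcal E(k')-C\big(1+\sqrt{\varrho(k')}\big).\tag{6.4.1}$$

Given $\epsilon\in(0,1)$, choose a smooth $k_0$ with $\varrho(k_0)\le\epsilon$, by truncating and mollifying $k$. By Donaldson's theorem [Do], the heat flow
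$$k_\tau^{-1}\partial_\tau k_\tau\;dv_0=-\Theta(k_\tau)$$
has a smooth solution for all $\tau\ge0$. (The scalar term in $\Theta$ is removed by solving a linear heat equation.) By (2.3.3), $\mathcal M(k_\tau)$ decreases. By Corollary 6.3.2,
$$\frac d{d\tau}\varrho(k_\tau)=\int\operatorname{tr}\big(\log(k_\tau^{-1}k)\,\Theta(k_\tau)\big)\le\mathcal M(k)-\mathcal M(k_\tau).$$
Integrating over $[0,\epsilon]$ gives $\varrho(k_\epsilon)/\epsilon+\mathcal M(k_\epsilon)\le1+\mathcal M(k)$. With (6.4.1), this yields $\varrho(k_\epsilon)=O(\epsilon)$ and $\mathcal E(k_\epsilon)=O(1)$.

By the lemma in the appendix below, $k$ has finite energy. So has $h=e^{-\sigma}k$, and Theorem 6.1.1 is proved. ∎

*Remark 6.4.1.* The hypothesis on $\mathcal O_M$ is needed. On $\mathbb P^1$ put $x=|z|/(1+|z|)$. Take $g=|dz|^2/(|z|(1+|z|)^2)$, and give the trivial bundle the metric $h=(x(1-x))^\nu$, where $0<\nu<1$. This pair is tame, and both metrics have infinite energy.

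On sections $z^mv(x)$, the operator $2\Delta$ is the Jacobi operator with weight $x^{\nu+2m}(1-x)^{\nu-2m}$. Its eigenvalues are $N^2-(\nu+\frac12)^2$, where $N=n+\frac12+2|m|$ for $m\ne0$ and $N=n+\frac12+\nu$ for $m=0$, with $n\ge0$. We have $\sum e^{-tN}=t^{-2}+\frac7{24}-\nu+O(t)$. It follows that (i) and (ii) hold, that $\zeta$ is holomorphic at $0$, and that
$$\zeta(0)=-\tfrac23+\tfrac1{12}(6\nu^2-6\nu+1).$$
So for $\nu=(3\pm\sqrt3)/6$ the determinant of $(g,h)$ exists.

## Appendix to §6. A regularity lemma

**Regularity Lemma.** *If smooth metrics $k_n$ satisfy $\varrho(k_n)\to0$ and $\mathcal E(k_n)\le C$, then $k$ has finite energy.*

*Proof.* We may assume that $k_n\to k$ almost everywhere. Work in a coordinate disc with an adapted holomorphic frame, and let $\partial,\bar\partial$ mean $\partial_z,\partial_{\bar z}$. Write $k_n=b_n^*b_n$ and $k=b^*b$ as in (2.2). Then $\bar\partial b_n=A_nb_n$ with $A_n$ bounded in $L^2$, and the logarithms of the diagonal entries of $b_n$ are bounded in $W^{1,2}$. Omitting the index $n$,
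$$\bar\partial(b_{ij}/b_{ii})=b_{ii}^{-1}\sum_{i<l\le j}A_{il}b_{lj}.$$

We show by induction on $j-i$ that $b_{ij}$ is bounded in $W^{1,m}_{\rm loc}$ for all $m<2$. The right side is bounded in $L^m_{\rm loc}$ by the induction hypothesis. Subtracting its local Cauchy transform from $b_{ij}/b_{ii}$ leaves a holomorphic function whose $\log^+|\cdot|$ is bounded in $L^1$. By subharmonicity this function is locally bounded, which completes the induction.

In the limit, $b^{\pm1}\in W^{1,m}_{\rm loc}$ for all $m<2$, and $\bar\partial b=Ab$ with $A\in L^2$. By (2.2.1), it remains to prove that $\partial b\,b^{-1}\in L^2_{\rm loc}$.

Restrict $A$ to a disc on which its $L^2$-norm is small, and extend it by zero to $\mathbb C$. Let $\mathcal C$ be convolution with $1/\pi z$. Then $\mathcal CA$ is a contraction of $L^4$, so $c=\sum_{j\ge0}(\mathcal CA)^j1$ lies in $1+L^4$ and solves $\bar\partial c=Ac$. Solve $\bar\partial c'=-c'A$ in the same way. By Liouville's theorem $c'c=1$.

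On the disc, $e=c^{-1}b$ is holomorphic. Its inverse is meromorphic and in $L^2_{\rm loc}$, hence holomorphic. Since $\partial b\,b^{-1}=\partial c\,c^{-1}+b\,(e^{-1}\partial e)\,b^{-1}$, it suffices to show that
$$\|\partial c\,c^{-1}\|_{L^2}\le C\|A\|_{L^2}.$$

We have $\partial c=\mathcal S(Ac)$, where $\mathcal S$ is the Beurling transform. So $c^{\pm1}\in1+L^4$ and $\partial c\in L^{4/3}$ depend continuously on $A$, and we may assume that $A$ is smooth. Put
$$f_z(w)=\frac{c(w)c(z)^{-1}-1}{\pi(w-z)}.$$
Then $f_z\in L^4$ and $\bar\partial f_z=Af_z+A/\pi(w-z)$. Hence $f_z=\sum_{j\ge1}(\mathcal CA)^j\frac1{\pi(\cdot-z)}$. Moreover
$$(\partial c\,c^{-1})(z)=\mathcal SA(z)+\int\frac{A(w)f_z(w)}{z-w}\,d^2w.$$

Let $I$ be convolution with $1/\pi|z|$, a multiple of $|\nabla|^{-1}$. For bounded $V\ge0$ of compact support, it follows that
$$\int V\,|\partial c\,c^{-1}-\mathcal SA|\le\pi\sum_{j\ge2}\int\frac{V(z_0)|A(z_1)|\cdots|A(z_j)|}{\pi^{j+1}|z_0-z_1||z_1-z_2|\cdots|z_j-z_0|}.$$
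The $j$-th integral is $\operatorname{Tr}(X_VX_{|A|}^j)$, where $X_V=I^{1/2}VI^{1/2}$. To see this, truncate the heat kernel representation of $I$ and use monotone convergence.

Cwikel's theorem [Si, Theorem 4.2] bounds the $n$-th singular value of $V^{1/2}|\nabla|^{-1/2}$ on $\mathbb R^2$ by $Cn^{-1/4}\|V\|_{L^2}^{1/2}$. Hence $\|X_V\|_{S_3}\le C\|V\|_{L^2}$. For small $\|A\|_{L^2}$, the series is therefore at most $C\|V\|_{L^2}\|A\|_{L^2}^2$. As $\mathcal S$ is unitary on $L^2$, the lemma follows. ∎

## §7. Application to ω-admissible theory

**(7.1)** Let $\omega$ be a probability measure on $M$ without atoms, and let $\omega_0$ be a smooth volume form of mass one. Write $\omega-\omega_0=dd^c\beta_\omega$. Since $\omega$ has no atoms, $e^{c|\beta_\omega|}$ is integrable for every $c$. The measure $\omega$ has *finite energy* if $\beta_\omega\in W^{1,2}$.

As in [We], a metrized line bundle $\bar L$ is *$\omega$-admissible* if $c_1(\bar L)=(\deg L)\,\omega$. Its metric is then $e^{-(\deg L)\beta_\omega}$ times a smooth one. An $\omega$-admissible metric $\overline{K_M}$ defines a conformal metric $g$ for which $\sigma-(q-1)\beta_\omega$ is smooth. All these pairs are tame.

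**Theorem 7.1.1.** *Fix an $\omega$-admissible $\overline{K_M}$. The Ray–Singer determinant exists for every $\omega$-admissible $\bar L$ if and only if $\omega$ has finite energy. In that case*
$$(\lambda(L),\|\cdot\|_Q)^{\otimes12}\simeq\langle\bar L,\bar L\otimes\overline{K_M}^{-1}\rangle^{\otimes6}\otimes\langle\overline{K_M},\overline{K_M}\rangle\otimes\mathcal O(e^{a(q)}).$$

*Proof.* Sufficiency and the isometry follow from Theorem 5.1.1. For necessity, note that $\mathcal O_M$ is admissible, and apply Theorem 6.1.1 to a bundle of nonzero degree. ∎

**Corollary 7.1.2.** *If $\omega$ is the normalized volume form of a quasi-hyperbolic metric, then the metric $h_{\overline{K_M}}(\bar L)$ of [We, Theorem 5.1.1] is the Quillen metric of $(\overline{K_M},\bar L)$.*

*Proof.* Near a cusp, $0\le\omega\le-C\,dd^c\log\log(1/|z|)$, and $\log\log(1/|z|)\in W^{1,2}$. So $\omega$ has finite energy.

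Take $\omega_0=\omega_{\rm can}$, and normalize $\beta_\omega$ by $\int\beta_\omega(\omega+\omega_{\rm can})=0$. By [We, (2.3.2), (2.5.2)], Weng's norm on $\langle L,L'\rangle$ is that of the underlying $\omega_{\rm can}$-admissible metrics. By our formula (2.3.1), the logarithm of our squared norm differs from it by
$$-\deg L\,\deg L'\int\beta_\omega(\omega+\omega_{\rm can})=0.$$
So the two metrics on $\lambda(L)$ satisfy the same isometry, and they coincide. ∎

*Remark 7.1.1.* This removes the smoothness hypothesis from [We, Corollary 5.1.3], so the determinant metrics in the Mumford type isometries of [We, §5] are Quillen metrics. The continuous spectrum of a cusped surface causes no conflict. The Laplacian here is that of the admissible metric on $K_M$, which differs from the complete metric defining $\omega$.
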